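\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\nr}{\nu_{\mathrm{rad}}}
\newcommand{\nt}{\nu_{\mathrm{tan}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{A sharp local criterion for isoperimetry\\ inside almost-convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when balls centered at the vertex are isoperimetric inside a cone which is close to a convex cone without lines. With no regularity assumption, this happens if and only if these balls do at least as well as every set of small angular size. Our bound on the distance from convexity is optimal up to a dimensional factor. As a consequence, the theorem of Baer and Figalli extends to Lipschitz cones under a sharp condition on their opening, with a stability estimate. We also show that it does not extend to any convex cone containing a line.
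\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 3$, set $n:=N-1$, and write $\sigma$ for the surface measure on $S^{n}$. A nonempty open set $A\subset S^n$ spans the cone $\C_A:=\{t\xi:t>0,\ \xi\in A\}$. We call \emph{sectors} the sets $B_\rho\cap\C_A$, where $B_\rho$ is a ball centered at the origin. Sectors minimize the relative perimeter at fixed volume exactly when
\begin{align}
P(E;\C_A)\geq \sigma(A)^{1/N}\bigl(N|E|\bigr)^{n/N}\label{iso}
\end{align}
for all $E\subset\C_A$ with $0<|E|<\infty$.

For convex cones, \eqref{iso} is due to Lions and Pacella \cite{LP}; other proofs and stability estimates can be found in \cite{RR,FI,CROS,CGPRS}. Baer and Figalli \cite{BF} proved that sectors remain the only minimizers after a small Hausdorff perturbation of a convex cross-section. Both cross-sections must lie in the class $\Pi_+(\eta,r_0)$ of open sets that are compactly contained in $\{x_N>\eta\}$, $\eta>0$, and satisfy interior and exterior ball conditions of radius $r_0$. Their proof uses compactness and boundary regularity, and gives no value for the size of the perturbation. They left open the case of Lipschitz domains and the case $\eta=0$.

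Pacella and Tralli \cite{PT} later considered perturbations of nonconvex cones, still within $\Pi_+(\eta,r_0)$, by means of a rigidity statement for radial graphs which they revised in \cite{PT2}. In the opposite direction, Iacopetti, Pacella and Weth \cite{IPW} showed that \eqref{iso} fails for smooth $A$ when $\lambda_1(A)<n$, where
\[
\lambda_1(A):=\inf\Big\{\int_A|\nabla f|^2d\sigma\ :\ f\in W^{1,2}(A),\ \int_Af\,d\sigma=0,\ \int_Af^2d\sigma=1\Big\}.
\]

Once regularity is dropped there is an evident obstruction to \eqref{iso}: a small set can sit in a narrow part of the cone, far from the vertex. Our main result says that there is no other obstruction near a convex cone without lines.

\begin{definition}[Local sets]
Let $0<r\leq1/4$. A set $E\subset\C_A$ is \emph{$r$-local} if $E\subset B_{r|x|}(x)$ for some $x\neq0$.
\end{definition}

\begin{theorem}\label{thm-main}
There is $c_*=c_*(N)>0$ with the following property. Let $0<r\leq 1/4$ and $0<\delta\leq1$, and let $K\subset A\subset S^n$ be nonempty open sets such that
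\begin{align}
\C_K\ \text{is convex},\qquad \diam K\leq\pi-\delta,\qquad \sigma(A\setminus K)\leq c_*(r\delta)^{n}\sigma(A).\label{close}
\end{align}
Then \eqref{iso} holds for all sets if and only if it holds for all $r$-local sets. In that case, every set attaining equality is a sector or is $r$-local.
\end{theorem}

Diameters are measured on the sphere, so $\diam K<\pi$ means that $\C_K$ contains no line. For Lipschitz cones the local inequality can be read off from the boundary.

\begin{definition}[The class $\Pi(\theta,r)$]
Let $\theta>0$ and $0<r\leq1/4$. We write $A\in\Pi(\theta,r)$ if for each $\xi\in S^n$ there are an open convex cone $\Gamma$ and an open set $\Omega\subset\R^N$ with
\[
\sigma(\Gamma\cap S^n)\geq\theta,\qquad \Omega+\Gamma\subset\Omega,\qquad \C_A\cap B_{2r}(\xi)=\Omega\cap B_{2r}(\xi).
\]
\end{definition}

For instance, if $\C_A$ is the epigraph of a $\kappa$-Lipschitz function in each of these balls, one can take for $\theta$ the solid angle of $\{x_N>\kappa|(x_1,\dots,x_n)|\}$.

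\begin{theorem}\label{thm-lip}
Let $A\in\Pi(\theta,r)$ contain a set $K$ satisfying \eqref{close}, and suppose that $\theta\geq\sigma(A)$. Then \eqref{iso} holds. More precisely, if $E\subset\C_A$ has the same volume as the sector $S$, then
\begin{align}
\frac{P(E;\C_A)}{P(S;\C_A)}-1\geq c(N)\min\Big\{\delta^n,\,1-\frac{\sigma(A)}{\theta}\Big\}\bigg(\frac{|E\Delta S|}{|E|}\bigg)^2.\label{stab}
\end{align}
In particular, sectors are the only minimizers if $\theta>\sigma(A)$.
\end{theorem}

Say that $A$ is \emph{$\epsilon$-close} to $A_0$ if $A\Delta A_0$ lies within distance $\epsilon$ of $\partial A_0$.

\begin{corollary}\label{cor}
Let $\C_{A_0}$ be convex and contain no line. Sectors are the only minimizers in $\C_A$ in each of the following cases.
\begin{enumerate}
\item[(i)] $A\in\Pi(\theta,r)$ with $\theta>\sigma(A_0)$, and $A$ is $\epsilon$-close to $A_0$ for a sufficiently small $\epsilon=\epsilon(A_0,\theta,r)$.
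\item[(ii)] $A,A_0\in\Pi_+(\eta,r_0)$, and the Hausdorff distance between $\partial A$ and $\partial A_0$ is less than $c(N)(\eta r_0)^{2n}$.
\end{enumerate}
\end{corollary}

Part (ii) is \cite[Theorem 1.2]{BF} with an explicit size of perturbation. The next theorem shows that the factor $(r\delta)^n$, the threshold for $\theta$, and the absence of lines are all sharp.

\begin{theorem}\label{thm-sharp}
\begin{enumerate}
\item[(a)] There is $C=C(N)$ such that for all $r,\delta\in(0,1/C]$ there exist $K\subset A$ satisfying \eqref{close} with $C$ in place of $c_*$, for which \eqref{iso} holds strictly for all $r$-local sets but fails for some other set. Moreover, $A$ is a Lipschitz domain compactly contained in a hemisphere, and $\lambda_1(A)>n$.
\item[(b)] Let $\C_{A_0}$ be a convex polyhedral cone without lines, and let $\theta<\sigma(A_0)$. For some $r>0$, there are sets $A\in\Pi(\theta,r)$ arbitrarily close to $A_0$ for which \eqref{iso} fails.
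\item[(c)] Let $\C_{A_0}$ be a convex cone contained in a half-space and containing a line. There are diffeomorphisms $\Phi$ of $S^n$, arbitrarily close to the identity in $C^\infty$, such that $\Phi(A_0)\subset A_0$ and \eqref{iso} fails for $A=\Phi(A_0)$.
\end{enumerate}
\end{theorem}

Corollary \ref{cor}(i) and Theorem \ref{thm-sharp}(b), (c) settle the two cases left open in \cite{BF}. Part (a) also shows that the condition $\lambda_1(A)>n$ does not imply \eqref{iso}, even for almost-convex cones in which the local obstruction is absent.

If no rate is required, convexity of the reference cone can be dropped too.

\begin{theorem}\label{thm-open}
Let $A_0\subset S^n$ be open, with $\lambda_1(A_0)>n$, and suppose that \eqref{iso} holds in $\C_{A_0}$ with equality only for sectors. For each $r\in(0,1/4]$ there are a compact set $Z\subset A_0$ and $\epsilon>0$ such that the conclusions of Theorem \ref{thm-main} hold for every open $A\supset Z$ with $\sigma(A\setminus A_0)\leq\epsilon$.
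\end{theorem}

Our starting point is the symmetrization argument of Morgan and Ritor\'e \cite{MR} (see also \cite[Theorems 3.2 and 3.12]{Morgan}), which yields \eqref{iso} when $A$ satisfies the L\'evy--Gromov inequality. Under our hypotheses we only obtain that inequality for $A$ up to a dimensional factor. We therefore apply the argument to $K$, where the B\'erard--Besson--Gallot estimate \cite{BBG} gives a gain of order $\delta^n$, and we show that the loss in $A\setminus K$ is smaller. The key step is a linear $L^\infty$--$L^1$ bound for minimizers (Lemma \ref{lem-height}), proved by a De Giorgi-type truncation. It replaces the regularity theory that is used in \cite{BF} to reach the setting of Fuglede \cite{F}.

\section{Preliminaries}

In Section 2.1 we recall the slicing formulas and the symmetrization argument. Section 2.2 gives a stability estimate for convex cones, and Section 2.3 draws a first consequence from the local inequality. Sections 2.4 and 2.5 deal with minimizers. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $N$. Competitors are identified up to null sets. We use \cite{AFP,Maggi} for the standard theory of sets of finite perimeter.

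\subsection{Slicing and symmetrization}

Fix an open set $A$, and let $E\subset\C_A$ have finite volume and finite relative perimeter. We normalize all measures by $\sigma(A)$:
\[
\mu:=\frac{\sigma|_A}{\sigma(A)},\qquad \omega:=\frac{\mathcal H^n|_{\partial^*E\cap\C_A}}{\sigma(A)},\qquad V(E):=\frac{N|E|}{\sigma(A)},\qquad p(U):=\frac{P(U;A)}{\sigma(A)}\quad(U\subset A).
\]
Let $\alpha(E):=|E\Delta S|/|E|$, where $S$ is the sector with $|S|=|E|$. Split the outer normal of $E$ as $\nu=\nr\,x/|x|+\nt$, and for $\beta>0$ set
\[
|\nu|_\beta:=\sqrt{\nr^2+\beta^2|\nt|^2},\qquad \PP_\beta(E;G):=\int_G|\nu|_\beta\,d\omega,\qquad Q(E;G):=\int_G|\nt|\,d\omega.
\]
We omit $G$ when $G=\R^N$. The sector of radius $\rho$ has $V=\rho^N$ and $\PP_\beta=\rho^n$, and \eqref{iso} reads $\PP_1(E)\geq V(E)^{n/N}$. The parameter $\beta$ amounts to a dilation of the cross-section; it serves to produce stability estimates.

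Let $E_t:=\{\xi\in A:t\xi\in E\}$ and $a(t):=\mu(E_t)$. For $\psi$ bounded and Borel on $A$, and $\varphi$ bounded and Lipschitz on $(0,\infty)$,
\begin{align}
\int\psi\big(\tfrac{x}{|x|}\big)\varphi(|x|)\,\nr\,d\omega=\int_0^\infty(t^n\varphi)'\int_{E_t}\psi\,d\mu\,dt.\label{flux}
\end{align}
For smooth compactly supported $\psi$ and $\varphi$ this is the divergence theorem. The general case follows by approximation, because $\psi$ is not differentiated. No regularity of $A$ is involved.

Thus $a\in BV_{\rm loc}(0,\infty)$, and the map $x\mapsto|x|$ pushes $\nr\,\omega$ forward to $-t^nDa$. By the coarea formula, it pushes $|\nt|\,\omega$ forward to $t^{n-1}p(E_t)\,dt$. Hence, for every interval $J$,
\begin{align}
\PP_\beta(E;\{|x|\in J\})\geq\big|\big(t^nDa,\ \beta t^{n-1}p(E_t)\,dt\big)\big|(J),\label{slice}
\end{align}
where the right-hand side is the total variation of an $\R^2$-valued measure.

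Let $I(v)$ be the perimeter of a spherical cap of measure $v\sigma(S^n)$, divided by $\sigma(S^n)$. It is comparable to $\min\{v,1-v\}^{1-1/n}$. We consider the L\'evy--Gromov type condition
\begin{align*}
p(U)\geq b\,I(\mu(U))\qquad\text{for all Borel sets }U\subset A.\tag{$\mathrm{LG}_b$}
\end{align*}
The following lemma is the argument of \cite{MR}.

\begin{lemma}\label{lem-sym}
If $A$ satisfies $(\mathrm{LG}_b)$, then $\PP_{1/b}(E)\geq V(E)^{n/N}$ for all $E$.
\end{lemma}

\begin{proof}
Let $E^*\subset\R^N$ be the set whose slice at radius $t$ is the cap of measure $a(t)\sigma(S^n)$ centered at $e_N$. Then $N|E^*|=\sigma(S^n)V(E)$. The perimeter formula for spherically symmetric sets (see \cite{CPS}) and \eqref{slice} give
\[
P(E^*)=\sigma(S^n)\,\big|\big(t^nDa,\ t^{n-1}I(a)\,dt\big)\big|(0,\infty)\leq\sigma(S^n)\PP_{1/b}(E).
\]
Now apply the Euclidean isoperimetric inequality to $E^*$.
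\end{proof}

\subsection{Stability in convex cones}

We first show that room in the parameter $\beta$ controls the asymmetry.

\begin{lemma}\label{lem-asym}
Let $A$ satisfy $(\mathrm{LG}_b)$, let $\frac12\leq\beta'\leq\beta\leq1$, and suppose that $\PP_{\beta'}(E)\geq V(E)^{n/N}$. Then
\[
\PP_\beta(E)\geq V(E)^{n/N}\bigl(1+c(N,b)(\beta-\beta')\alpha(E)^2\bigr).
\]
\end{lemma}

\begin{proof}
Here constants depend on $N$ and $b$. By scaling, let $V(E)=1$. As $\alpha(E)\leq2$, we may assume $\PP_\beta(E)\leq2$. Minkowski's inequality gives
\[
\PP_\beta(E)^2\geq\PP_{\beta'}(E)^2+(\beta^2-\beta'^2)Q(E)^2\geq1+(\beta-\beta')Q(E)^2,
\]
so it is enough to prove
\begin{align}
\alpha(E)\leq C\bigl(\PP_\beta(E)-1+Q(E)\bigr).\label{asym}
\end{align}

Since $\int t^n|Da|\leq2$ and $\int at^n\,dt<\infty$, we have $t^na(t)\leq2$ for a.e.\ $t$. Writing $m:=\min\{a,1-a\}$, we deduce that $mt^n\leq2^{1/n}m^{1-1/n}t^{n-1}\leq Ct^{n-1}p(E_t)$. For $s\in(0,1)$ let $v_s:=N\int_{\{a>s\}}t^n\,dt$, and let $T_s$ be the essential supremum of $\{a>s\}$ (zero if this set is null). Then
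\[
M:=\int_0^1|v_s-1|\,ds\leq 2N\int_0^\infty a(1-a)t^n\,dt\leq CQ(E).
\]
By the coarea formula, $\int_0^1T_s^n\,ds\leq\int t^n|Da|\leq\PP_\beta(E)$. If $T_s\leq1$, then $1-T_s^n\leq1-T_s^N\leq1-v_s$. Therefore
\[
\int_0^1(T_s^n-1)_+\,ds\leq\PP_\beta(E)-1+M.
\]
Finally, $N\int_{\{a>s\}\cap(1,\infty)}t^n\,dt$ is at most $C(T_s^n-1)_+$ if $T_s\leq2$, and at most $v_s\leq|v_s-1|+T_s^n-1$ if $T_s>2$. Its integral in $s$ is $V(E\setminus B_1)=\alpha(E)/2$, and \eqref{asym} follows.
\end{proof}

We now use the B\'erard--Besson--Gallot estimate: if $\C_K$ is convex and $\diam K\leq\pi-\delta$, then $K$ satisfies $(\mathrm{LG}_b)$ with
\[
b=\bigg(\frac{\int_0^{\pi/2}\cos^{n-1}t\,dt}{\int_0^{(\pi-\delta)/2}\cos^{n-1}t\,dt}\bigg)^{1/n}.
\]
This was proved for closed manifolds in \cite{BBG}. The version for essentially non-branching $\mathsf{CD}(n-1,n)$ spaces, which include $\overline K$, is in \cite{CMS} and rests on \cite{Milman,CM}. (One passes from Minkowski content to perimeter by smooth approximation in $K$ and the coarea formula.) Since $b\geq1+c\delta^n$, we can fix $c_1=c_1(N)\in(0,1/4]$ so that
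\[
\gamma:=c_1\delta^n\qquad\text{satisfies}\qquad b\geq(1-2\gamma)^{-1}\qquad\text{for all }0<\delta\leq1.
\]
Lemmas \ref{lem-sym} and \ref{lem-asym}, with $\beta'=1-2\gamma$, give the following form of the stability theorem of \cite{FI}, with explicit dependence on the cone. The index $K$ marks quantities computed in $\C_K$.

\begin{proposition}\label{prop-convex}
Let $\C_K$ be convex, with $\diam K\leq\pi-\delta$ and $0<\delta\leq1$. For $\beta\in[1-\gamma,1]$ and $F\subset\C_K$,
\[
\PP^K_\beta(F)\geq V_K(F)^{n/N}\bigl(1+c\gamma\,\alpha_K(F)^2\bigr).
\]
\end{proposition}

\subsection{From the local inequality to the cross-section}

For a fixed $r$ and $\beta\in[\frac12,1]$, consider the hypothesis
\begin{align*}
\PP_\beta(E)\geq V(E)^{n/N}\qquad\text{for all $r$-local sets }E\subset\C_A.\tag{$\mathrm{L}_\beta$}
\end{align*}
It implies $(\mathrm L_1)$, which is the local hypothesis of Theorem \ref{thm-main}.

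\begin{lemma}\label{lem-profile}
There is $c_2=c_2(N)>0$ such that $(\mathrm L_1)$ implies
\begin{align}
p(U)\geq c\,\mu(U)^{1-1/n}\qquad\text{whenever }\mu(U)\leq c_2r^n.\label{small}
\end{align}
If in addition $A$ contains an open set $K$ with $\C_K$ convex, $\diam K<\pi$, and $\mu(A\setminus K)\leq c_2r^n/2$, then $A$ satisfies $(\mathrm{LG}_b)$ with $b=b(N)>0$.
\end{lemma}

\begin{proof}
Take Lipschitz functions $\phi_j\geq0$, each supported in a ball $B_r(\xi_j)$ with $\xi_j\in S^n$, such that $\sum\phi_j=1$ and $\sum|\nabla\phi_j|\leq C/r$ on $\{1\leq|x|\leq1+r/4\}$. If $E$ lies in this annulus, then the triangle inequality in $L^{N/n}$, $(\mathrm L_1)$, and the coarea formula give
\[
V(E)^{n/N}\leq\sum_j\int_0^1V(E\cap\{\phi_j>s\})^{n/N}ds\leq\sum_j\frac{|D(\phi_j\chi_E)|(\C_A)}{\sigma(A)}\leq\PP_1(E)+\frac CrV(E).
\]
Apply this to $E=\{t\xi:\xi\in U,\ 1<t<1+\ell\}$ with $\ell\leq r/4$. Writing $v:=\mu(U)$, we get $(v\ell)^{n/N}\leq C_0(v+\ell p(U))$ with $C_0=C_0(N)$. Choose $\ell=(2C_0)^{N/n}v^{1/n}$, which is allowed if $v\leq c_2r^n$. The left-hand side is then $2C_0v$, so $p(U)\geq v/\ell$. This is \eqref{small}.

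For the second claim, by passing to complements we need only consider $c_2r^n\leq v\leq1/2$. Then $\mu(K)\geq3/4$, and both $K\cap U$ and $K\setminus U$ have $\mu$-measure at least $v/2$. Since $K$ satisfies $(\mathrm{LG}_1)$, we obtain $p(U)\geq P(U;K)/\sigma(A)\geq cv^{1-1/n}$.
\end{proof}

\subsection{Existence and diameter of minimizers}

In this subsection and the next, $A$ satisfies $(\mathrm{LG}_b)$ with $b\leq1$, we fix $\beta\in[\frac12,1]$, and constants depend on $N$ and $b$. Set
\[
\Lambda:=\inf\{\PP_\beta(E):E\subset\C_A,\ V(E)=1\},
\]
and call \emph{minimizer} a set with $V(E)=1$ which attains $\Lambda$. Since $\PP_\beta\geq\beta b\,\PP_{1/b}$, Lemma \ref{lem-sym} gives $b/2\leq\Lambda\leq1$. By scaling, $\PP_\beta(E)\geq\Lambda V(E)^{n/N}$ for all $E$. The next lemma is a standard cutting argument.

\begin{lemma}\label{lem-exist}
There is $R=R(N,b)\geq1$ such that every minimizer lies in a ball $B_R(z)$, where $|z|<R/r$ unless the minimizer is $r$-local. If $(\mathrm L_\beta)$ holds and $\Lambda<1$, then a minimizer exists, and it is not $r$-local.
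\end{lemma}

\begin{proof}
Let $V(E)=1$ and $\PP_\beta(E)=\Lambda+\tau$. Fix $i$ and set $m(t):=V(E\cap\{x_i>t\})$. For a.e.\ $t$, cutting $E$ along $\{x_i=t\}$ gives
\[
\Lambda\bigl(m^{n/N}+(1-m)^{n/N}\bigr)\leq\Lambda+\tau+\tfrac2N|m'|.
\]
With $\tilde m:=\min\{m,1-m\}$, this implies $|m'|\geq c\,\tilde m^{n/N}-C\tau$. As $n/N<1$, the interval of those $t$ for which $\tilde m(t)>C\tau^{N/n}$ has length at most $C$. Doing this for each $i$, we find $z$ with
\[
V(E\setminus B_R(z))\leq C\tau^{N/n}.
\]
The case $\tau=0$ gives the first claim.

Now assume $(\mathrm L_\beta)$ and $\Lambda<1$, and take a minimizing sequence $E_k$ with centers $z_k$. We can choose $\rho_k\in(R,R+1)$ so that $\mathcal H^n(E_k\cap\partial B_{\rho_k}(z_k))\to0$. If $|z_k|\to\infty$, the sets $E_k\cap B_{\rho_k}(z_k)$ are eventually $r$-local, which forces $\Lambda\geq1$. So a subsequence of $(z_k)$ is bounded. A further subsequence of $(E_k)$ converges in $L^1_{\rm loc}(\C_A)$, and hence in $L^1(\C_A)$. The limit is a minimizer by lower semicontinuity, and it is not $r$-local by $(\mathrm L_\beta)$.
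\end{proof}

\subsection{A linear height bound}

Let $S_1:=B_1\cap\C_A$. For a minimizer $E$, let $h(E)$ be the least $h\geq0$ such that $E\Delta S_1\subset\{\,||x|-1|\leq h\}$.

\begin{lemma}\label{lem-height}
There is $\alpha_0=\alpha_0(N,b)>0$ such that every minimizer $E$ with $\alpha(E)\leq\alpha_0$ satisfies $h(E)\leq C\alpha(E)\leq1/2$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(E)$ and $h=h(E)$. Formula \eqref{flux} with $\psi=1$ and $\varphi=\min\{t,1\}$ gives
\begin{align}
1\geq\Lambda\geq V(E\cap B_1)=1-\alpha/2.\label{Lambda}
\end{align}
For $\tau\geq0$ let $J_\tau$ be either $(1+\tau,\infty)$ or $(0,1-\tau)$. In what follows, upper signs refer to the first choice and lower signs to the second. Set $G_\tau:=\{|x|\in J_\tau\}$, $w:=|a-\chi_{(0,1)}|$, and
\[
m(\tau):=V((E\Delta S_1)\cap G_\tau)=N\int_{J_\tau}wt^n\,dt\leq\frac\alpha2,\qquad q(\tau):=\PP_\beta(E;G_\tau).
\]
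Replace $E$ by $S_1$ inside $G_\tau$. For a.e.\ $\tau$, the new set has volume $1\mp m$, and its $\PP_\beta$-perimeter is $\Lambda-q+|m'|/N$. The latter is at least $\Lambda(1\mp m)^{n/N}$, so \eqref{Lambda} yields
\begin{align}
q\leq\frac{|m'|}{N}\pm\frac nN\,m+C\alpha m.\label{compare}
\end{align}

We begin with a rough bound. The set $(E\Delta S_1)\cap G_\tau$ has $\PP_\beta$-perimeter $q+|m'|/N$, so $\Lambda m^{n/N}\leq2|m'|/N+Cm$. If $\alpha_0$ is small, we deduce that
\begin{align}
m^{n/N}\leq C|m'|\qquad\text{and}\qquad q\leq C|m'|.\label{rough}
\end{align}
Integrating the first inequality for both choices of $J_\tau$ gives $h\leq C\alpha^{1/N}\leq1/2$.

We may assume $h>0$. Choose $J_\tau$ so that $m>0$ on $[0,h)$, and note that $\alpha\leq Ch$. Since $t^{n-1}=t^n(1+O(h))$ where $w\neq0$, for a.e.\ $\tau\in(0,h)$ we have
\[
\int_{G_\tau}\nr\,d\omega=-\int_{J_\tau}t^nDa=\frac{|m'|}{N}\pm n\int_{J_\tau}wt^{n-1}dt\geq\frac{|m'|}{N}\pm\frac nN\,m-Chm.
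\]
Subtracting this from \eqref{compare} gives $\int_{G_\tau}(|\nu|_\beta-\nr)\,d\omega\leq Chm$. Now $\beta^2|\nt|^2\leq2|\nu|_\beta(|\nu|_\beta-\nr)$, so the Cauchy--Schwarz inequality and \eqref{rough} give
\begin{align}
Q(E;G_\tau)^2\leq Chm|m'|.\label{cacc}
\end{align}

The function $w$ vanishes for $|t-1|>h$. By \eqref{slice} and \eqref{rough}, it follows that $w\leq2^nq(\tau)\leq C_1|m'(\tau)|$ a.e.\ on $J_\tau$. If $C_1|m'(\tau)|\leq1/2$, then $(\mathrm{LG}_b)$ gives
\[
Q(E;G_\tau)\geq c\int_{J_\tau}w^{1-1/n}t^{n-1}dt\geq c\,m\,|m'|^{-1/n},
\]
and by \eqref{cacc} we obtain
\[
m\leq Ch\,|m'|^{1+2/n}.
\]
If $C_1|m'(\tau)|>1/2$, the same inequality holds because $m\leq Ch$. Thus $-(m^{2/(n+2)})'\geq c\,h^{-n/(n+2)}$ a.e.\ on $(0,h)$. Integrating, we find $\alpha\geq m(0)\geq ch$. A further reduction of $\alpha_0$ ensures $C\alpha\leq1/2$.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-lip}}

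Theorem \ref{thm-main} is the case $\beta=1$ of the next proposition. Its proof has two steps. We first show that a minimizer which is not local is close to the sector. We then use the height bound to compare the gain in $\C_K$ with the loss outside $\C_K$ at second order.

\begin{proposition}\label{prop-main}
Assume \eqref{close} with $c_*$ sufficiently small, and assume $(\mathrm L_\beta)$ for some $\beta\in[1-\gamma,1]$. Then $\Lambda=1$, and every minimizer which is not $r$-local equals $S_1$.
\end{proposition}

\begin{proof}
Set $\epsilon:=\mu(A\setminus K)\leq Cc_*\gamma r^n$. By Lemma \ref{lem-profile}, $A$ satisfies $(\mathrm{LG}_b)$ with $b=b(N)$, so all constants below are dimensional. By Lemma \ref{lem-exist}, the second claim implies the first. Let then $E$ be a minimizer which is not $r$-local, and set $F:=E\cap\C_K$ and $y:=V(E\setminus F)$. We have $V_K(F)=(1-y)/(1-\epsilon)$, and Proposition \ref{prop-convex} gives
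\begin{align}
\PP_\beta(E;\C_K)=(1-\epsilon)\PP_\beta^K(F)\geq(1-\epsilon)V_K(F)^{n/N}\bigl(1+c\gamma\,\alpha_K(F)^2\bigr).\label{inK}
\end{align}
Moreover, by the triangle inequality,
\begin{align}
\alpha(E)\leq V_K(F)\,\alpha_K(F)+|V_K(F)-1|+V\big((E\Delta S_1)\setminus\C_K\big).\label{triangle}
\end{align}

\smallskip
\emph{Step 1.} By Lemma \ref{lem-exist}, $E\subset B_R(z)$ with $|z|<R/r$. Hence
\[
y\leq\epsilon\bigl((|z|+R)^N-(|z|-R)_+^N\bigr)\leq C\epsilon r^{-n}\leq Cc_*\gamma.
\]
The left-hand side of \eqref{inK} is at most $1$, so $\gamma\,\alpha_K(F)^2\leq C(y+\epsilon)\leq Cc_*\gamma$. The last two terms in \eqref{triangle} are at most $C(y+\epsilon)$, and therefore $\alpha(E)\leq C\sqrt{c_*}$. For small $c_*$, Lemma \ref{lem-height} applies and gives $h:=h(E)\leq C\alpha(E)\leq1/2$.

\smallskip
\emph{Step 2.} The function $g(t):=\mu(E_t\setminus K)-\epsilon\chi_{(0,1)}(t)$ satisfies $|g|\leq\epsilon$ and vanishes for $|t-1|>h$. Set $\zeta:=N\int gt^n\,dt=y-\epsilon$. Then
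\[
|\zeta|\leq C\epsilon h,\qquad V_K(F)=1-\frac{\zeta}{1-\epsilon}.
\]
Using \eqref{flux} with $\psi=\chi_{A\setminus K}$ and $\varphi=1$, we get
\[
\PP_\beta(E;\C_A\setminus\C_K)\geq\epsilon+n\int gt^{n-1}dt\geq\epsilon+\frac nN\zeta-C\epsilon h^2.
\]
On the other hand, expanding \eqref{inK} gives
\[
\PP_\beta(E;\C_K)\geq1-\epsilon-\frac nN\zeta-C\zeta^2+c\gamma\,\alpha_K(F)^2.
\]
We add these two inequalities. The terms linear in $\zeta$ cancel, and since $\PP_\beta(E)\leq1$ we obtain
\[
\gamma\,\alpha_K(F)^2\leq C\epsilon h^2.
\]
The last two terms in \eqref{triangle} are now at most $C\epsilon h$. Hence $h\leq C\alpha(E)\leq C\alpha_K(F)+C\epsilon h$, that is, $h\leq C\alpha_K(F)$ when $c_*$ is small. It follows that $\gamma h^2\leq C\epsilon h^2\leq Cc_*\gamma h^2$. For small $c_*$ this forces $h=0$, so $E=S_1$.
\end{proof}

To verify the local inequality in Lipschitz cones we use a Wulff shape that does not charge the boundary, as is done for convex cones in \cite{FI,CROS}.

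\begin{proof}[Proof of Theorem \ref{thm-lip}]
Let $E\subset\C_A\cap B_r(\xi)$ with $\xi\in S^n$, and take $\Gamma$ and $\Omega$ as in the definition of $\Pi(\theta,r)$. The set $\Omega$ is either $\R^N$ or a Lipschitz epigraph whose outer normal satisfies $x\cdot\nu_\Omega\leq0$ for all $x\in\Gamma$. The support function $h_W$ of $W:=\Gamma\cap B_1$ is thus at most $1$ on unit vectors, and $h_W(\nu_\Omega)\leq0$. Wulff's inequality gives
\begin{align}
P(E;\C_A)\geq\int_{\partial^*E}h_W(\nu)\,d\mathcal H^n\geq N|W|^{1/N}|E|^{n/N}\geq\theta^{1/N}(N|E|)^{n/N}.\label{wulff}
\end{align}
Since $\PP_\beta\geq\beta\PP_1$, condition $(\mathrm L_\beta)$ holds for $\beta:=\max\{1-\gamma,(\sigma(A)/\theta)^{1/N}\}\leq1$. By Proposition \ref{prop-main}, $\PP_\beta\geq V^{n/N}$ for all sets. We have $1-\beta\geq c\min\{\delta^n,1-\sigma(A)/\theta\}$, and $A$ satisfies $(\mathrm{LG}_{b(N)})$. So Lemma \ref{lem-asym}, applied to the pair $\beta\leq1$, gives \eqref{stab}.
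\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $K:=\{\xi\in A_0:\dist(\xi,\partial A_0)>\epsilon\}$ spans a convex cone, and the $\epsilon$-neighborhood of $\partial A_0$ has measure at most $C\epsilon$. So if $A$ is $\epsilon$-close to $A_0$, then $K\subset A$ and $\sigma(A\setminus K)\leq C\epsilon$. Part (i) now follows from Theorem \ref{thm-lip}.

In (ii), let $\epsilon:=c(\eta r_0)^{2n}$. The complement of the closed $\epsilon$-neighborhood of $\partial A_0$ has two components, $K$ and an outer one, and neither meets $\partial A$. The outer one contains $-e_N$, so it is disjoint from $A$. Since $\sigma(A)\geq cr_0^n>C\epsilon$, the set $A$ contains $K$. Thus $A$ is $\epsilon$-close to $A_0$.

We can take $\delta=\eta$, and we have $\sigma(A)\leq\frac12\sigma(S^n)-c\eta$. By the two ball conditions, for $r\leq cr_0$ the cone $\C_A$ is a $(Cr/r_0)$-Lipschitz epigraph in each ball $B_{2r}(\xi)$ that meets its boundary. Hence $A\in\Pi(\theta,r)$ with $\theta=\frac12\sigma(S^n)-Cr/r_0$, and $\theta>\sigma(A)$ if $r$ is a small multiple of $\eta r_0$. Condition \eqref{close} then holds as soon as $C\epsilon\leq c(\eta^2r_0)^nr_0^n$, which is our choice of $\epsilon$.
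\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}

We write $x=(x_1,x'',x_N)$, with $x''=(x_2,\dots,x_n)$.

\begin{proof}[Proof of (a)]
Define $L$ and $K$ by
\[
\C_L:=(0,\infty)^n\times\R,\qquad \C_K:=\C_L\cap\{x_1+\dots+x_n+\delta x_N>0\}.
\]
Then $\sigma(L)=2^{-n}\sigma(S^n)$ and $\sigma(L\setminus K)\leq C\delta^n$. The function $\ell(x):=x_1+\dots+x_n+\delta x_N/2$ is at least $\delta/4$ on $K$, so $\diam K\leq\pi-c\delta$. This is enough, since $\delta$ may be multiplied by a dimensional constant.

Let $\rho:=40r$ and $s:=M\delta^n$, where the large constant $M=M(N)$ is fixed below, and $r,\delta$ are small depending on $N$ and $M$. We set $A:=K\cup H$, where $H$ is a flat bump on the face $\{x_1=0\}$:
\[
\C_H:=\Big\{x_N>0,\ \ -s\Big(\frac{\rho x_N}{2}-\big|x''-\rho x_N(1,\dots,1)\big|\Big)<x_1\leq0\Big\}.
\]
Then $A$ is a Lipschitz domain, $\ell>0$ on $\overline A$, and $\sigma(H)$ is comparable to $s\rho^n$. In particular $\epsilon:=\mu(A\setminus K)\leq CM(r\delta)^n$.

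\smallskip
\emph{Local sets.} Let $E\subset\C_A\cap B_r(\xi)$ with $\xi\in S^n$. If $B_{2r}(\xi)$ meets $\overline{\C_H}$, then $x_2,\dots,x_N$ are positive in this ball, and $\C_A$ is a $Cs$-Lipschitz epigraph there. So \eqref{wulff} holds with $\theta=\frac12\sigma(S^n)-Cs>\sigma(A)$.

Otherwise $E\subset\C_K$ and $P(E;\C_A)=P(E;\C_K)$. The sector of $\C_K$ with volume $|E|$ has radius at most $Cr$, so it is disjoint from $E$ and $\alpha_K(E)=2$. Proposition \ref{prop-convex} gives
\[
P(E;\C_A)\geq(1+c\delta^n)\,\sigma(K)^{1/N}(N|E|)^{n/N}.
\]
As $\sigma(A)\leq(1+CMr^n\delta^n)\sigma(K)$, inequality \eqref{iso} is strict in this case too.

\smallskip
\emph{A better competitor.} Let $d:=c_0/\rho$, with $c_0=c_0(N)$ small, and take $E:=B_1(de_N)\cap\C_A$. Since $\C_K$ and $\C_L$ agree in $\{x_N>0\}$,
\[
P(E;\C_A)=\sigma(L)+X,\qquad N|E|=\sigma(L)+NY,
\]
where $X:=\mathcal H^n(\partial B_1(de_N)\cap\C_H)$ and $Y:=|B_1(de_N)\cap\C_H|$. A ray of $\C_H$ makes an angle $\vartheta\leq C\rho$ with $e_N$. It crosses $\partial B_1(de_N)$ at the two radii $d\cos\vartheta\pm(1-d^2\sin^2\vartheta)^{1/2}$, and $|\nr|=(1-d^2\sin^2\vartheta)^{1/2}$ there. Hence both $X$ and $Y$ equal $2d^n\sigma(H)(1+O(c_0+1/d))$.

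We fix $c_0$ so that, for small $r$, we have $nY-X\geq d^n\sigma(H)\geq cs$; here we use $n\geq2$. Since $X,Y\leq Cs$,
\[
\frac{P(E;\C_A)^N}{(N|E|)^n}=\sigma(L)+N(X-nY)+O(s^2)\leq\sigma(L)-cM\delta^n.
\]
For $M$ large this is less than $\sigma(L)-C\delta^n\leq\sigma(A)$, so \eqref{iso} fails.

\smallskip
\emph{The eigenvalue.} For small $\delta$, Lemma \ref{lem-profile} applies, so the Sobolev inequality holds in $(A,\mu)$ with a dimensional constant. Suppose that $\lambda_1(A)\leq n$, and let $f$ be an eigenfunction with $\int f\,d\mu=0$ and $\int f^2d\mu=1$. Moser iteration gives $|f|\leq C$, so the variance of $f$ on $K$ is at least $1-C\epsilon$. Since $\lambda_1(K)\geq n+c\delta^n$ by \cite[Theorem 1.3]{CMS}, we get
\[
n\geq\int_K|\nabla f|^2d\mu\geq(n+c\delta^n)(1-CMr^n\delta^n).
\]
This is false for small $r$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose coordinates and $r>0$ so that $\C_{A_0}$ agrees with $\{x_1>0\}$ in $B_{10r}(e_N)$. Set $\Gamma_s:=\{x_1>\kappa|x''|+s|x_N|\}$, where $\kappa>0$ is such that $\theta<\sigma(\Gamma_0\cap S^n)<\sigma(A_0)$. For small $s>0$ define
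\[
\C_A:=\C_{A_0}\cup\{\kappa|x''|-sx_N<x_1\leq0\}.
\]
Then $A$ is $O(s)$-close to $A_0$. In the balls $B_{2r}(\xi)$ that meet the added set, take $\Omega=\{x_1>-(sx_N-\kappa|x''|)_+\}$ and $\Gamma=\Gamma_s$. In the others, take $\Omega=\Gamma=\C_{A_0}$. This shows that $A\in\Pi(\theta,r)$.

Near $z:=e_N-se_1$, the cone $\C_A$ agrees with $\{x_1+sx_N>\kappa|x''|\}$. This is a cone with vertex $z$, and its solid angle is less than $\sigma(A_0)$ for small $s$. Small balls centered at $z$, intersected with $\C_A$, therefore violate \eqref{iso}.
\end{proof}

\begin{proof}[Proof of (c)]
We may assume that $\C_{A_0}$ is invariant under translations along $e_N$. Then $f(\xi):=\xi_N$ has the same distribution on $A_0$ as on the whole sphere, and so
\[
\int_{A_0}(|\nabla f|^2-nf^2)\,d\sigma=\int_{A_0}(1-N\xi_N^2)\,d\sigma=0.
\]
Pick $e\in A_0$ and $\xi_0\in\partial A_0$ in $\{\xi_N=0\}$. Let $\phi\geq0$ be smooth, even in $\xi_N$, positive at $\xi_0$, and supported in $\{N\xi_N^2<1\}$. Let $\Phi$ be the flow of the field $\phi(\xi)(e-(e\cdot\xi)\xi)$ at a small positive time. It moves points along great circles towards $e$. Hence $A:=\Phi(A_0)$ is obtained from $A_0$ by removing a subset of $\{N\xi_N^2<1\}$ which has positive measure and is symmetric in $\xi_N$. It follows that $\int_Af\,d\sigma=0$ and $\int_A(|\nabla f|^2-nf^2)\,d\sigma<0$.

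We conclude by the second variation, as in \cite{F,IPW}. The sets $E=\{t\xi:\xi\in A,\ 0<t<1+sf(\xi)\}$ satisfy
\begin{align}
\frac{\PP_1(E)}{V(E)^{n/N}}=1+\frac{s^2}{2}\int(|\nabla f|^2-nf^2)\,d\mu+o(s^2),\label{second}
\end{align}
which is less than $1$ for small $s\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm-open}}

Here we argue by contradiction. The height bound allows us to linearize at the sector without knowing that minimizers are graphs.

\begin{proof}[Proof of Theorem \ref{thm-open}]
Suppose that the conclusion fails for open sets $A_k$ such that $\sigma(A_k\setminus A_0)\to0$ and each compact subset of $A_0$ is eventually contained in $A_k$. In particular, each $A_k$ satisfies $(\mathrm L_1)$. We take $\beta=1$, and let constants depend on $A_0$ and $r$.

For large $k$, the sets $A_k$ satisfy $(\mathrm{LG}_b)$ with a common $b>0$. Otherwise, by \eqref{small}, along a subsequence there would be $U_k\subset A_k$ with $c_2r^n\leq\mu(U_k)\leq1/2$ and $p(U_k)\to0$. A limit of these sets would be a nontrivial subset of $A_0$ with zero relative perimeter. This is impossible, because $\lambda_1(A_0)>0$ implies that $A_0$ is connected.

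By Lemma \ref{lem-exist} there are minimizers $E_k\subset\C_{A_k}$ which are neither sectors nor $r$-local, and which lie in a fixed ball. A subsequence converges in $L^1(\R^N)$ to a subset of $\C_{A_0}$ with $V=1$ and $\PP_1\leq1$. This limit must be the sector. So $\alpha(E_k)\to0$, and Lemma \ref{lem-height} gives $0<h_k:=h(E_k)\leq C\alpha(E_k)$.

We drop the index $k$ and set
\[
\chi(t,\xi):=\chi_E(t\xi)-\chi_{(0,1)}(t),\qquad u(\xi):=\int_0^\infty\chi(t,\xi)\,dt,\qquad \mathcal E:=\int(1-\nr)\,d\omega.
\]
Then $|u|\leq h$. The volume constraint reads $\iint\chi t^n\,dt\,d\mu=0$, so $\int u\,d\mu=O(h^2)$. Using \eqref{flux}, the bound $\PP_1(E)\leq1$, and the constraint, we get
\[
\mathcal E\leq-n\iint\chi t^{n-1}dt\,d\mu=n\iint\chi\,(t-1)t^{n-1}dt\,d\mu\leq Ch^2.
\]
Let $T$ be the set of $\xi$ for which $\{t>0:t\xi\in E\}$ is not equivalent to the interval $(0,1+u(\xi))$. Almost every such ray contains a point of $\partial^*E$ with $\nr<0$. The area formula thus gives $\mu(T)\leq C\int(\nr)_-\,d\omega\leq Ch^2$. For $\xi\notin T$ we have $\int|\chi|\,dt=|u|$ and $\int\chi\,(t-1)\,dt=u^2/2$. Therefore
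\begin{align}
\alpha(E)=N\int|u|\,d\mu+O(h^2),\qquad \mathcal E\leq\frac n2\int u^2d\mu+O(h^3).\label{lin}
\end{align}

Let $X$ be a $C^1$ tangent vector field with compact support in $A_k$. The divergence theorem gives
\[
\int u\dv X\,d\mu=\int|x|^{1-n}X\big(\tfrac x{|x|}\big)\cdot\nt\,d\omega.
\]
We have $|\nt|^2\leq2(1-\nr)$. Also, \eqref{flux} with $\psi=|X|^2$ and $\varphi=1$, together with the bound on $\mathcal E$, shows that $\int|X|^2d\omega\leq\int|X|^2d\mu+Ch\|X\|_\infty^2$. By the Cauchy--Schwarz inequality,
\begin{align}
\Big(\int u\dv X\,d\mu\Big)^2\leq2\mathcal E\Big(\int|X|^2d\mu+Ch\|X\|_\infty^2\Big).\label{dual}
\end{align}

Hence the functions $u_k/h_k$, extended by zero, are bounded in $L^\infty(S^n)$ and in $BV_{\rm loc}(A_0)$. A subsequence converges in $L^2(S^n)$ to a function $f$ that vanishes outside $A_0$ and has zero mean. We have $f\not\equiv0$ by \eqref{lin} and the bound $h_k\leq C\alpha(E_k)$. Dividing \eqref{dual} by $h_k^2$ and using \eqref{lin}, we find in the limit that $f\in W^{1,2}(A_0)$ and $\int_{A_0}|\nabla f|^2\leq n\int_{A_0}f^2$. This contradicts $\lambda_1(A_0)>n$.
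\end{proof}

We end with two comments on the scope of these results.

\begin{enumerate}
\item The spectral hypothesis of Theorem \ref{thm-open} is necessary when $A_0$ is a smooth domain with $\sigma(A_0)<\frac12\sigma(S^n)$. Indeed, small smooth perturbations of such a domain satisfy $(\mathrm L_1)$ for a fixed $r$, by \eqref{wulff}. If $\lambda_1(A_0)<n$, then \eqref{iso} already fails in $\C_{A_0}$, by \eqref{second}. If $\lambda_1(A_0)=n$, an eigenfunction $f$ cannot vanish on all of $\partial A_0$, by unique continuation. At a maximum point of $|f|$ on $\partial A_0$ we then have $\nabla f=0$ and $f\neq0$. Adding a small smooth bump there makes the Rayleigh quotient of a smooth extension of $f$, minus its mean, smaller than $n$. So \eqref{iso} fails in the perturbed cone.
\item We have not determined the best value of $c_*$, and we do not claim that the exponent in Corollary \ref{cor}(ii) is optimal within the $C^{1,1}$ class. A characterization of all cones satisfying \eqref{iso}, as asked for at the end of \cite{BF}, remains open. By Theorem \ref{thm-sharp}(a), the local inequality at a fixed scale and the condition $\lambda_1(A)>n$ together do not provide one.
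\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.

\bibitem{BF} E. Baer and A. Figalli, Characterization of isoperimetric sets inside almost-convex cones, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 1--14; arXiv:1605.00676.

\bibitem{BBG} P. B\'erard, G. Besson and S. Gallot, Sur une in\'egalit\'e isop\'erim\'etrique qui g\'en\'eralise celle de Paul L\'evy--Gromov, \emph{Invent. Math.} 80 (1985), 295--308.

\bibitem{CROS} X. Cabr\'e, X. Ros-Oton and J. Serra, Sharp isoperimetric inequalities via the ABP method, \emph{J. Eur. Math. Soc.} 18 (2016), 2971--2998.

\bibitem{CPS} F. Cagnetti, M. Perugini and D. St\"oger, Rigidity for perimeter inequality under spherical symmetrisation, \emph{Calc. Var. Partial Differential Equations} 59 (2020), 139.

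\bibitem{CM} F. Cavalletti and A. Mondino, Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds, \emph{Invent. Math.} 208 (2017), 803--849.

\bibitem{CMS} F. Cavalletti, A. Mondino and D. Semola, Quantitative Obata's theorem, \emph{Anal. PDE} 16 (2023); arXiv:1910.06637.

\bibitem{CGPRS} E. Cinti, F. Glaudo, A. Pratelli, X. Ros-Oton and J. Serra, Sharp quantitative stability for isoperimetric inequalities with homogeneous weights, \emph{Trans. Amer. Math. Soc.} 375 (2022); arXiv:2006.13867.

\bibitem{FI} A. Figalli and E. Indrei, A sharp stability result for the relative isoperimetric inequality inside convex cones, \emph{J. Geom. Anal.} 23 (2013), 938--969.

\bibitem{F} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.

\bibitem{IPW} A. Iacopetti, F. Pacella and T. Weth, Existence of nonradial domains for overdetermined and isoperimetric problems in nonconvex cones, \emph{Arch. Ration. Mech. Anal.} 245 (2022); arXiv:2111.09817.

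\bibitem{LP} P.-L. Lions and F. Pacella, Isoperimetric inequalities for convex cones, \emph{Proc. Amer. Math. Soc.} 109 (1990), 477--485.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.

\bibitem{Milman} E. Milman, Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition, \emph{J. Eur. Math. Soc.} 17 (2015), 1041--1078.

\bibitem{Morgan} F. Morgan, In polytopes, small balls about some vertex minimize perimeter, \emph{J. Geom. Anal.} 17 (2007), 97--106; arXiv:math/0404357.

\bibitem{MR} F. Morgan and M. Ritor\'e, Isoperimetric regions in cones, \emph{Trans. Amer. Math. Soc.} 354 (2002), 2327--2339.

\bibitem{PT} F. Pacella and G. Tralli, Isoperimetric cones and minimal solutions of partial overdetermined problems, \emph{Publ. Mat.} 65 (2021), 61--81.

\bibitem{PT2} F. Pacella and G. Tralli, Integral formulas for hypersurfaces in cones and related questions, arXiv:2504.13137.

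\bibitem{RR} M. Ritor\'e and C. Rosales, Existence and characterization of regions minimizing perimeter under a volume constraint inside Euclidean cones, \emph{Trans. Amer. Math. Soc.} 356 (2004), 4601--4622.

\end{thebibliography}

\end{document}
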